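\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,braket,mathrsfs,enumerate}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dq}{\int\!\frac{\mathrm dq}{\pi}\,}
\newcommand{\MF}{{\rm MF}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathscr H_\alpha}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact prethermalization dynamics of entanglement entropies\\ in a weakly interacting spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global quenches in the XY chain with an interacting perturbation of strength $\Delta$. Fagotti and Collura argued that the entropies of a block of $\ell$ spins grow linearly a second time when $\Delta t\sim\ell$. Their formula assumes that a mean-field description holds and that its solution relaxes, and it contains a function that has to be computed numerically. We first prove the mean-field description in the infinite chain, with an error at most of order $\Delta^{1/10}e^{C\Delta t}$. We then show that, for the N\'eel quench in the XYZ chain with a field $\Delta h$, the mean-field equations are integrable, although the chain is not, and we derive their long-time behavior for every $h$. This gives a rigorous formula with no unknown quantities for the von Neumann entropy and all R\'enyi entropies, covering both linear regimes and both plateaux. The solution reveals a transition: one-site shift invariance is restored if and only if $h$ is at least as large as the XY anisotropy. Persistent oscillations occur at exactly one value of the field, and there the second linear growth is absent.
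\end{abstract}
\maketitle

\section{Introduction}

A spin chain is prepared in a product state and left to evolve. The entanglement entropy of a long block first increases linearly in time and then settles at an extensive value.\cite{CC} In integrable chains the whole curve can be computed from the motion of quasiparticles.\cite{FC08,AC} Much less is known exactly once integrability is broken, even weakly.

The XY chain is a good place to study this problem. It has infinitely many local charges that do not commute with one another,\cite{F14} so a perturbation of strength $\Delta$ has effects of order one already at times $t\sim\Delta^{-1}$. Bertini and Fagotti\cite{BF} proposed that this \emph{pre-relaxation limit} is described exactly by a self-consistent noninteracting Hamiltonian. On that basis Fagotti and Collura\cite{FCo} predicted a second linear growth of the entropies, and obtained its functional form for the N\'eel quench. Their result rests on three inputs. The mean-field description is assumed. Its solution is assumed to relax fast enough. Finally, the late-time magnetizations and a function $\Sigma_\infty$, which fix the slope and the second plateau, are taken from a numerical integration.

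The mean-field description has since been checked against truncated equations of motion,\cite{BEGR} and the later drift of the entropies towards their thermal values has been described by a modified quasiparticle picture.\cite{BC} To our knowledge, none of the three inputs has been derived. Rigorous derivations of Hartree--Fock dynamics concern mean-field or high-density scalings.\cite{BPS,FPS} For weak local interactions in one dimension, recent bounds in operator norm reach times of order $\Delta^{-1/3}$ (Ref.~[\onlinecite{ZMT}]) or $\Delta^{-1/2}$ (Ref.~[\onlinecite{AHLT}]). Ref.~[\onlinecite{ZMT}] also reaches a small multiple of $\Delta^{-1}$, but in the normalized Frobenius norm, which does not control a given initial state.

The aim of this paper is to remove all three inputs and to obtain the entropies directly from the microscopic Hamiltonian.

\paragraph{The model.}
On the infinite chain we take $H=H_0+\Delta V$, with
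\be\label{eq:H}
H_0=\sum_j\Bigl[\frac{1+\gamma}{4}\sigma_j^x\sigma_{j+1}^x+\frac{1-\gamma}{4}\sigma_j^y\sigma_{j+1}^y\Bigr],\qquad
V=\sum_j\Bigl[\frac14\sigma_j^z\sigma_{j+1}^z+\frac U4\sigma_j^z\sigma_{j+2}^z+\frac h2\sigma_j^z\Bigr].
\ee
Throughout, $0<\Delta\le1$, $\gamma>0$, $\gamma\neq1$ and $h\ge0$. (The signs of $\gamma$ and $h$ can be changed by spin rotations.) For $U=0$ and $h>0$ this is the XYZ chain in a field, which has no nontrivial local charges.\cite{Sh} The initial states are
\be\label{eq:state}
\ket{\Psi_0}=\bigotimes\Bigl[\cos\frac\beta2\ket{\uparrow\downarrow}+e^{i\phi}\sin\frac\beta2\ket{\downarrow\uparrow}\Bigr],
\ee
and $\beta=0$ is the N\'eel state. We write $T=\Delta t$. If $\rho_\ell$ is the reduced density matrix of $\ell$ adjacent spins, the R\'enyi entropies are $S_\ell^{(\alpha)}=(1-\alpha)^{-1}\log\Tr\rho_\ell^\alpha$. The von Neumann entropy is included as $\alpha=1$.

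\paragraph{Results.}
First, the mean-field description is exact in the pre-relaxation limit. For all $h$ and $U$, all states \eqref{eq:state}, all $t\ge0$ and any $n$ Jordan--Wigner Majorana fermions,
\be\label{eq:R1}
\bigl|\braket{a_{j_1}\cdots a_{j_n}}_t-\braket{a_{j_1}\cdots a_{j_n}}_t^\MF\bigr|\le C\,n^2\,e^{C\Delta t}\,\Delta^{1/10}.
\ee
The second expectation value is taken in the Gaussian state of Section~\ref{ss:mf}. Here and below $C$ denotes constants that depend only on $\gamma$, $h$ and $U$.

Second, we solve the N\'eel quench with $U=0$. For $T>0$ write $\lim_{\Delta\to0}\braket{\sigma_j^z}_{T/\Delta}=M(T)-(-1)^jN(T)$, and set
\be
B=h+M,\qquad N_0=\frac{\gamma}{1+\gamma}.
\ee
If $h\neq N_0$, then $(B,N)$ converges as $T\to\infty$ to
\be\label{eq:R2}
(B_\infty,N_\infty)=
\begin{cases}
\dfrac{1}{1+\gamma}\sqrt{\dfrac{\gamma+\gamma h+h}{\gamma+\gamma h-h}}\;\bigl(\gamma h,\ \gamma-h\bigr)&h<\gamma,\\[3mm]
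\Bigl(\sqrt{h^2-N_0^2},\ 0\Bigr)&h\ge\gamma.
\end{cases}
\ee
The staggered magnetization therefore survives for $h<\gamma$ and vanishes linearly as $h\to\gamma$. At $h=N_0$ the motion is periodic and is given by \eqref{eq:periodic}.

Our main result concerns the entropies after the same quench. Consider any sequence of values of $(\Delta,\ell,t)$ such that
\be\label{eq:regime}
\Delta\to0,\qquad\ell\to\infty,\qquad\ell+\Delta t=o(\log\Delta^{-1}).
\ee
This covers the limit of Ref.~[\onlinecite{FCo}], where $\Delta\to0$ is taken first. For every $h\ge0$ and every $\alpha>0$ we prove that
\be\label{eq:main}
\frac{S^{(\alpha)}_\ell(t)}{\ell}=\dq\min\Bigl(\frac{2|\varepsilon'_q|t}{\ell},1\Bigr)\sH(\Sigma_0)
+\dq\min\Bigl(\frac{2|\cE'_q|\Delta t}{\ell},1\Bigr)\bigl[\sH(\Sigma_\infty)-\sH(\Sigma_0)\bigr]+o(1).
\ee
All integrals over $q$ run over $(-\frac\pi2,\frac\pi2)$; the momentum of Ref.~[\onlinecite{FCo}] is $k=2q$. The function $\sH(x)$ is the R\'enyi entropy of the distribution $(\frac{1+x}2,\frac{1-x}2)$. The other ingredients are
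\be\label{eq:disp}
\varepsilon_q=\sqrt{\cos^2q+\gamma^2\sin^2q},\qquad
\cE_q=\frac{\sqrt{B_\infty^2\cos^2q+\gamma^2N_\infty^2\sin^2q}}{\varepsilon_q},\qquad
\Sigma_0=\frac{\gamma|\sin q|}{\varepsilon_q},
\ee
with $B_\infty,N_\infty$ given by \eqref{eq:R2}, and
\be\label{eq:Sinf}
\Sigma_\infty=\Sigma_0\sqrt{1-\frac{4h^2}{(\mu_++\mu_-)^2}},\qquad
\mu_\pm=\sqrt{h^2\cos^2q+(h\pm\gamma)^2\sin^2q}.
\ee
The structure of \eqref{eq:main} is the one proposed in Ref.~[\onlinecite{FCo}]. What is new is its proof for the interacting chain, its validity at every field, and the closed forms \eqref{eq:R2} and \eqref{eq:Sinf}. They show that the slope of the second linear regime is strictly positive unless $h=0$ or $h=N_0$, and that the second plateau always lies below $\log2$.

\paragraph{Organization of the paper.}
Section~\ref{s:free} sets up the fermionic notation. Section~\ref{s:pre} defines the mean-field dynamics and proves \eqref{eq:R1}. Section~\ref{s:Neel} solves the N\'eel quench and derives \eqref{eq:R2} and \eqref{eq:main}. Section~\ref{s:osc} treats the field $h=N_0$, and proves a weaker statement that holds for all the quenches \eqref{eq:H}, \eqref{eq:state}. Section~\ref{s:concl} contains our conclusions. The auxiliary estimates are proved in three appendices.

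\section{The unperturbed chain}\label{s:free}

\subsection{Majorana fermions and symbols}

Let $a_{2j-1}=(\prod_{i<j}\sigma_i^z)\sigma_j^x$ and $a_{2j}=(\prod_{i<j}\sigma_i^z)\sigma_j^y$, so that $\{a_i,a_j\}=2\delta_{ij}$ and
\be
\sigma_j^z=-ia_{2j-1}a_{2j},\qquad\sigma_j^x\sigma_{j+1}^x=-ia_{2j}a_{2j+1},\qquad\sigma_j^y\sigma_{j+1}^y=ia_{2j-1}a_{2j+2}.
\ee
We work in the algebra generated by the $a_j$, $j\in\mathbb Z$. Its even part coincides with the part of the spin algebra that is even under $\sigma^{x,y}\to-\sigma^{x,y}$. Odd spin operators have zero expectation value at all times. Hence $\rho_\ell$ is determined by the even monomials in $a_1,\dots,a_{2\ell}$.

A quadratic Hamiltonian $\frac14\sum a_i\cH_{ij}a_j$, with $\cH$ imaginary and antisymmetric, generates $a(t)=e^{-i\cH t}a$. The correlation matrix of a state is $\Gamma_{ij}=\delta_{ij}-\braket{a_ia_j}$. The states \eqref{eq:state} are Gaussian, because they are products of two-mode states of definite parity. We call their correlation matrix $\Gamma_0$.

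All our matrices are invariant under shifts by two sites, and we identify them with their $4\times4$ symbols. The $2\times2$ block of $\mathcal A$ between the sites $j$ and $j'$ is
\be
\mathcal A_{(j,j')}=\dq e^{iq(j-j')}\mathcal A(q)_{[j][j']},
\ee
where $[j]\in\{\text{odd},\text{even}\}$ labels the first tensor factor. Define $\theta$ by $\varepsilon_qe^{i\theta}=\cos q+i\gamma\sin q$, and let
\be
e_\parallel=\cos\theta\,\sigma^y-\sin\theta\,\sigma^x,\qquad e_\perp=\sin\theta\,\sigma^y+\cos\theta\,\sigma^x.
\ee
The symbol of $H_0$ is $\cH_0=-\varepsilon_q\,\sigma^x\otimes e_\parallel$. The symbols of $\frac12\sum_j\sigma_j^z$ and $-\frac12\sum_j(-1)^j\sigma_j^z$ are $\mathrm I\otimes\sigma^y$ and $\sigma^z\otimes\sigma^y$. The N\'eel state has $\Gamma_0=\sigma^z\otimes\sigma^y$.

We write $\|\cdot\|$ for operator and vector norms and $\|\cdot\|_F$ for the Frobenius norm.

\subsection{Dephasing}

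Set $\overline{\mathcal A}=\frac12(\mathcal A+\varepsilon_q^{-2}\cH_0\mathcal A\cH_0)$. This symbol commutes with $\cH_0$, and $\mathcal A-\overline{\mathcal A}$ anticommutes with it. Therefore
\be\label{eq:avg}
e^{-iu\cH_0}\mathcal Ae^{iu\cH_0}=\overline{\mathcal A}+e^{-2iu\cH_0}(\mathcal A-\overline{\mathcal A}).
\ee
Since $\varepsilon_q\ge\min(1,\gamma)$, the average of the last term over a time $s$ has norm at most $C\|\mathcal A\|/s$. We will also use the dispersive bound of Appendix~\ref{a:osc},
\be\label{eq:vdC}
\sup_{i,j}\bigl|(e^{-iu\cH_0}\mathcal A)_{ij}\bigr|\le C(1+|u|)^{-1/3}\sup_q\bigl(\|\mathcal A(q)\|+\|\partial_q\mathcal A(q)\|\bigr).
\ee

\section{The pre-relaxation limit}\label{s:pre}

\subsection{Mean-field dynamics}\label{ss:mf}

The perturbation enters the equations of motion through
\be\label{eq:K}
w_j=i[V,a_j],\qquad K_{jm}=\tfrac12\{w_j,a_m\}=K^0_{jm}+i\sum_{p,r}v_{jmpr}a_pa_r.
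\ee
Each $w_j$ is a local Hermitian operator with a linear and a cubic part. The numbers $K^0_{jm}$ and $v_{jmpr}=-v_{jmrp}$ are real and bounded, and they vanish unless all indices lie within a fixed distance. Commuting $V$ with $\{a_j,a_m\}$ gives $K_{jm}=-K_{mj}$.

The matrix $\cH^{\rm HF}[\Gamma]=i\braket{K}_\Gamma$ is the Hartree--Fock decoupling of $V$ in a state with correlation matrix $\Gamma$. It is an affine function of finitely many entries of $\Gamma$. In this notation the mean-field equations of Ref.~[\onlinecite{BF}] read
\be\label{eq:mf}
i\partial_TR=\cH^\MF R,\qquad R(0)=\mathrm I,\qquad
\cH^\MF=\overline{\cH^{\rm HF}[\Gamma^\MF]},\qquad\Gamma^\MF=R\,\overline{\Gamma_0}\,R^\dag.
\ee
Picard iteration gives a unique solution, which is global because $R$ is unitary. The symbol $\cH^\MF$ is smooth in $q$, and $\cH^\MF$, $\partial_q\cH^\MF$ and $\partial_T\cH^\MF$ are bounded uniformly in $T$. Hence $\|\partial_qR\|\le CT$. Moreover $R$ commutes with $\cH_0$.

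The matrix $O(t)=e^{-i\cH_0t}R(\Delta t)$ is real and orthogonal. The mean-field state in \eqref{eq:R1} is the Gaussian state with correlation matrix
\be\label{eq:split}
O(t)\Gamma_0O(t)^\dag=\Gamma^\MF(T)+e^{-2i\cH_0t}R(T)(\Gamma_0-\overline{\Gamma_0})R(T)^\dag.
\ee
This is the ``intermediate mean field'' of Ref.~[\onlinecite{FCo}]. By \eqref{eq:vdC}, the entries of the last term are at most $C(1+T)(1+t)^{-1/3}$.

\subsection{Accuracy of the mean field}

We now prove \eqref{eq:R1}. Let $\Phi_t$ and $\Phi^0_t$ be the Heisenberg evolutions under $H$ and $H_0$, and let $\Phi_t^\MF$ be the automorphism $a\mapsto O(t)a$. Put $A_0=-i\cH_0$ and $A(T)=-i\cH^\MF(T)$; both are real and antisymmetric.

In this subsection $f$, $f_i$ and $g$ are real unit vectors in $\ell^2(\mathbb Z)$. We write $a(f)=\sum_jf_ja_j$, which is unitary, and $w(f)=\sum_jf_jw_j$. We denote by $\Psi_n$ any vector of the form $a(f_1)\cdots a(f_n)\Psi_0$ in the representation built on the initial state. The quantity to be controlled is
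\be
\delta(t)=\sup_{n\ge0}\ \sup_{f,\Psi_n}\ \frac{1}{n+1}\bigl\|(\Phi_t-\Phi_t^\MF)[a(f)]\,\Psi_n\bigr\|\le2.
\ee

We need two operator estimates, proved in Appendix~\ref{a:op}. The first is
\be\label{eq:short}
\|w(f)\|\le C,\qquad\|(\Phi_u-\Phi_u^0)[a(f)]\|+\|(\Phi_u-\Phi_u^0)[w(f)]\|\le C\Delta(1+u)^{3/2}.
\ee
The second holds for any Hermitian $X$ made of linear and cubic monomials with absolutely summable coefficients:
\be\label{eq:poinc}
X^2\le\sum_jY_j^2,\qquad Y_j=\tfrac12\{a_j,X\}.
\ee

\subsubsection{Coarse graining in time}

Let $f(t)=O(t)f$. Then $\Phi_t^\MF[a(f(t))]=a(f)$, and differentiating $\Phi_t[a(f(t))]$ gives
\be\label{eq:duhamel}
(\Phi_t-\Phi_t^\MF)[a(f(t))]=\Delta\int_0^t\mathrm dt'\;\Phi_{t'}\bigl[w(f(t'))+a\bigl(A(\Delta t')f(t')\bigr)\bigr].
\ee
We cut the integral into intervals of length $s=\Delta^{-3/5}$. The last, incomplete interval contributes at most $C\Delta s$.

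Consider one interval $[t_0,t_0+s]$. Set $T_0=\Delta t_0$, $A=A(T_0)$, $g=f(t_0)$ and $g_u=e^{A_0u}g$. For $0\le u\le s$ we have $f(t_0+u)=g_u+O(\Delta s)$ and $A(T_0+\Delta u)=A+O(\Delta s)$. By \eqref{eq:short} the interval contributes to \eqref{eq:duhamel}
\be\label{eq:X}
\Delta s\,\bigl\{\Phi_{t_0}[X]+O(\Delta s^{3/2})\bigr\},\qquad X=\frac1s\int_0^s\mathrm du\;\Phi_u^0\bigl[w(g_u)+a(Ag_u)\bigr].
\ee
We claim that
\be\label{eq:claim}
\|\Phi_{t_0}[X]\Psi_n\|\le C(n+1)\bigl[\delta(t_0)+(1+T_0)s^{-1/6}\bigr].
\ee

\subsubsection{Estimate on one interval}

By continuity it is enough to prove \eqref{eq:claim} for $g$ of finite support, and then \eqref{eq:poinc} applies to $X$. Using $a=\Phi_u^0[e^{-A_0u}a]$ and the antisymmetry of $K$, the vector with components $Y_j$ is
\be
Y=\frac1s\int_0^s\mathrm du\;e^{-A_0u}\bigl(A-\Phi_u^0[K]\bigr)g_u.
\ee
The automorphism $\Phi_{t_0}$ preserves \eqref{eq:poinc}, so
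\be\label{eq:Y}
\|\Phi_{t_0}[X]\Psi_n\|\le\Bigl\|\frac1s\int_0^s\mathrm du\;e^{-A_0u}\bigl(A-\Phi_{t_0}\Phi_u^0[K]\bigr)\,g_u\otimes\Psi_n\Bigr\|.
\ee
The norm on the right is that of the tensor product of $\ell^2(\mathbb Z)$ with the many-body Hilbert space. Let $K_u=\Phi_{t_0}^\MF\Phi_u^0[K]$, and let $\braket{K_u}$ be its expectation value in $\Psi_0$. We split the operator in \eqref{eq:Y} into three parts,
\be
A-\Phi_{t_0}\Phi_u^0[K]=(\Phi_{t_0}^\MF-\Phi_{t_0})\Phi_u^0[K]+\bigl(A-\braket{K_u}\bigr)-\bigl(K_u-\braket{K_u}\bigr).
\ee

\begin{description}
\item[\emph{Error accumulated before $t_0$}]\hfill\\
Each $\Phi_u^0[a_pa_r]$ has the form $a(f_1)a(f_2)$. Dropping the subscript $t_0$,
\be\label{eq:tele}
(\Phi-\Phi^\MF)[a(f_1)a(f_2)]=\Phi[a(f_1)]\,(\Phi-\Phi^\MF)[a(f_2)]+(\Phi-\Phi^\MF)[a(f_1)]\,\Phi^\MF[a(f_2)].
\ee
The last factor turns $\Psi_n$ into a vector $\Psi_{n+1}$. So \eqref{eq:tele} applied to $\Psi_n$ has norm at most $(2n+3)\delta(t_0)$. The matrix $K$ is banded and $e^{-A_0u}$ is unitary. This part therefore contributes at most $C(n+1)\delta(t_0)$, with $C$ independent of $s$.

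\item[\emph{Average field}]\hfill\\
We have $\braket{K_u}=-i\cH^{\rm HF}[\Gamma]$, where $\Gamma$ is the right-hand side of \eqref{eq:split} with $T=T_0$ and $t=t_0+u$. Replacing $\Gamma$ by $\Gamma^\MF(T_0)$ costs $C(1+T_0)s^{-1/3}$ after the average over $u$. By \eqref{eq:avg} and \eqref{eq:mf}, what remains is at most $C/s$.

\item[\emph{Gaussian fluctuations}]\hfill\\
Up to a sign, the $j$th component of this part is $(Z_j-\braket{Z_j})\Psi_n$. Here $Z_j=i\sum_{p,r}z_{jpr}b_pb_r$, $b=O(t_0)a$, and
\be
z=\frac1s\int_0^s\mathrm du\;(e^{-A_0u})^{\otimes3}\,v[g_u],\qquad v[g]_{jpr}=\sum_mv_{jmpr}g_m.
\ee
Wick's theorem gives $\|(Z_j-\braket{Z_j})\Psi_0\|\le C\|z_j\|_F$. We also have $\|[Z_j,a(f)]\|\le4\|z_j\|_F$. Commuting $Z_j$ through the $n$ fermions in $\Psi_n$, we bound this part by $C(n+1)\|z\|$, with the norm of $\ell^2(\mathbb Z^3)$. Now
\be
\|z\|^2=\frac1{s^2}\int_0^s\!\!\int_0^s\mathrm du\,\mathrm du'\;\bigl\langle v[g_u],(e^{A_0(u-u')})^{\otimes3}v[g_{u'}]\bigr\rangle.
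\ee
The tensors $v[g_u]$ have bounded norm and are supported on triples of nearby indices. Restrict $(e^{A_0(u-u')})^{\otimes3}$ to such triples. In its absolute row and column sums, bound one factor by \eqref{eq:vdC} and the other two by the Cauchy--Schwarz inequality. These sums, and hence the norm of the restriction, are at most $C(1+|u-u'|)^{-1/3}$. It follows that $\|z\|\le Cs^{-1/6}$.
\end{description}
The three bounds add up to \eqref{eq:claim}.

\subsubsection{Sum over the intervals}

Since $\Delta s^{3/2}=s^{-1/6}=\Delta^{1/10}$, Eqs.~\eqref{eq:duhamel}--\eqref{eq:claim} give
\be
\delta(t)\le C(1+\Delta t)^2\Delta^{1/10}+C\Delta s\sum_{0\le i<\lfloor t/s\rfloor}\delta(is).
\ee
The discrete Gr\"onwall inequality yields $\delta(t)\le Ce^{C\Delta t}\Delta^{1/10}$. Telescoping a product of $n$ fermions as in \eqref{eq:tele} bounds the left-hand side of \eqref{eq:R1} by $n^2\delta(t)$. This proves \eqref{eq:R1}.

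\subsection{From correlations to entropies}

Expand $\rho_\ell$ and its mean-field counterpart in Pauli strings. In the regime \eqref{eq:regime}, the bound \eqref{eq:R1} gives
\be
\|\rho_\ell-\rho_\ell^\MF\|\le C2^\ell\ell^2e^{CT}\Delta^{1/10}=\Delta^{1/10-o(1)}.
\ee
By Weyl's inequality the ordered eigenvalues differ by no more than this. There are $2^\ell=\Delta^{-o(1)}$ of them. The functions $p^\alpha$ and $p\log p$ are H\"older continuous on $[0,1]$, and $\Tr\rho^\alpha\ge2^{-\alpha\ell}$ for any state of the block. The difference between the two entropies therefore tends to zero. The standard expression for Gaussian states then gives
\be\label{eq:Sgauss}
S_\ell^{(\alpha)}(t)=\tfrac12\Tr\sH(\Gamma_\ell)+o(1),
\ee
where $\Gamma_\ell$ is the restriction of \eqref{eq:split} to the block.

\section{Solution of the N\'eel quench}\label{s:Neel}

In this section $\beta=0$ and $U=0$. The symbols
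\be
\tau^1=\mathrm I\otimes e_\parallel,\qquad\tau^2=\sigma^z\otimes e_\perp,\qquad\tau^3=-\sigma^z\otimes\sigma^z
\ee
commute with $\cH_0$ and multiply like Pauli matrices. We have $\overline{\mathrm I\otimes\sigma^y}=\cos\theta\,\tau^1$ and $\overline{\Gamma_0}=\overline{\sigma^z\otimes\sigma^y}=\sin\theta\,\tau^2$.

A correlation matrix of the form $\vec n\cdot\vec\tau$ does not connect the two sublattices. The exchange terms then vanish, and $\cH^{\rm HF}=B\,\mathrm I\otimes\sigma^y-N\,\sigma^z\otimes\sigma^y$. Hence \eqref{eq:mf} closes on $\Gamma^\MF=\vec n\cdot\vec\tau$, with
\be\label{eq:HN}
\cH^\MF=B\cos\theta\,\tau^1-N\sin\theta\,\tau^2,\qquad B=h+\dq n_1\cos\theta,\qquad N=\dq n_2\sin\theta.
\ee
These are the equations studied in Refs.~[\onlinecite{BF}] and [\onlinecite{FCo}]. At $T=0$ we have $B=h$ and $N=\dq\sin^2\theta=N_0$. From $i\partial_T\Gamma^\MF=[\cH^\MF,\Gamma^\MF]$ we obtain
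\be\label{eq:BN}
\dot B=-2yN,\qquad\dot N=-2yB,\qquad y=\dq n_3\sin\theta\cos\theta.
\ee
In terms of $P=B+N$ and $Q=B-N$ these read $\dot P=-2yP$ and $\dot Q=2yQ$.

From now on we represent the $\tau^a$ by the $2\times2$ Pauli matrices; the $4\times4$ symbols contain two copies of this representation. We also let $\theta$ run over the whole circle and put $\zeta=e^{i\theta}$. Then
\be\label{eq:J}
\cH^\MF=\tfrac12\bigl(\zeta^{-1}J+\zeta J^\dag\bigr),\qquad J=B\tau^1-iN\tau^2=\begin{pmatrix}0&Q\\P&0\end{pmatrix}.
\ee
The initial condition and the equations share two symmetries. Under $\theta\to-\theta$ the components $n_2,n_3$ change sign, and under $\theta\to\theta+\pi$ the components $n_1,n_2$ do.

\subsection{A Lax matrix}

We adapt the Lax-vector construction of mean-field BCS dynamics.\cite{YAKE} Expand
\be
F(\theta,T)\equiv\frac{\mathrm dq}{\mathrm d\theta}\,\sin\theta\;\vec n\cdot\vec\tau=\sum_{m\in\mathbb Z}F_m(T)\zeta^m,\qquad\frac{\mathrm dq}{\mathrm d\theta}=\frac{\varepsilon_q^2}{\gamma}.
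\ee
The two symmetries give $F_0=N\tau^2$ and $F_1=y\tau^3$. We define
\be\label{eq:L}
\cL(\zeta,T)=\sum_{m\ge0}\cL_m\zeta^m=J-2i\sum_{m\ge1}F_m\zeta^m.
\ee
Since $F$ is smooth, $\cL$ is analytic in the unit disk and continuous on its closure. On the circle it obeys
\be\label{eq:Lax}
i\partial_T\cL=[\cH^\MF,\cL],\qquad\text{so that}\qquad\cL(\zeta,T)=R\,\cL(\zeta,0)\,R^\dag.
\ee
To prove this we check $2i\dot\cL_m=[J,\cL_{m+1}]+[J^\dag,\cL_{m-1}]$ for each $m$. The $F_m$ satisfy the same recursion, which settles $m\ge2$. For $m=1$ we need in addition $[J^\dag,J]=-2i[J^\dag,F_0]$, which follows from $J-J^\dag=-2iF_0$. For $m=0$ the equation is $\dot J=y[\tau^3,J]$, which is \eqref{eq:BN}. For $m=-1$ it is $[J,J]=0$.

Initially $F=\gamma\sin^2q\;\tau^2$. Therefore
\be\label{eq:L0}
\cL(\zeta,0)=\begin{pmatrix}0&h-\nu\\h+\nu&0\end{pmatrix},\qquad\nu(\zeta)=\frac{\gamma(1-\zeta^2)}{1+\gamma-(1-\gamma)\zeta^2}.
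\ee
Indeed $\nu$ is analytic in the closed disk and real at the origin, and on the circle it equals $\frac\gamma2(1-e^{2iq})$, whose real part is $\gamma\sin^2q$. This boundary value also shows that $|h\pm\nu|=\mu_\pm$ on the circle.

The function $\nu$ maps the unit disk onto the disk with diameter $(0,\gamma)$. So $h+\nu$ has no zeros for $|\zeta|<1$, while $h-\nu$ has zeros there exactly when $0<h<\gamma$. This is the origin of the transition. Zeros of the spectral function play the same role in BCS quenches.\cite{YTA}

\subsection{Factorization of the propagator}

For $h=0$ the solution is stationary, and $h=N_0$ is treated in Section~\ref{s:osc}. Here and in the next subsection we exclude these two values. Let $P_\infty$, $Q_\infty$ and $\cH_\infty$ be built from the numbers \eqref{eq:R2}. At this stage this is only a definition, and no relaxation is assumed. Note that $P_\infty Q_\infty=h^2-N_0^2$ and that $\cH_\infty$ has eigenvalues $\pm\cE_q$.

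Consider the even rational functions
\be
r_-=\frac{Q_\infty+P_\infty\zeta^2}{h-\nu},\qquad r_+=\frac{P_\infty+Q_\infty\zeta^2}{h+\nu}.
\ee
The numerator of $h-\nu$ is $(\gamma h+h-\gamma)+(\gamma+\gamma h-h)\zeta^2$. For $h\le\gamma$ it is a positive multiple of $Q_\infty+P_\infty\zeta^2$, so its zeros cancel in $r_-$. For $h>\gamma$ it has no zeros in the closed disk. Furthermore $|Q_\infty|<P_\infty$ for $h<\gamma$, and $Q_\infty=P_\infty$ for $h\ge\gamma$. In all cases $r_\pm$ have no poles in the closed disk and no zeros in the open disk. They also satisfy $r_\pm(0)>0$ and $r_+(0)r_-(0)=1$.

We can thus define the following analytic functions, taking the roots that are positive at the origin:
\be
\chi=(r_+r_-)^{1/2},\qquad d=(r_+/r_-)^{1/4},\qquad\Lambda=\diag(d,d^{-1}).
\ee
The function $\chi=1+O(\zeta^2)$ is continuous on the closed disk. The functions $d^{\pm1}$ are bounded unless $h=\gamma$, in which case $d^{-1}$ diverges as $|\zeta\mp i|^{-1/4}$. So the entries of $\Lambda$ always belong to the Hardy space $H^2$. Comparing entries, we find
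\be\label{eq:dress}
\frac{\chi}{2\zeta}\,\cL(\zeta,0)=\Lambda\,\cH_\infty\,\Lambda^{-1}.
\ee

On the circle let
\be\label{eq:G}
G_T=R(T)\,\Lambda\,e^{iT\cH_\infty}.
\ee
By \eqref{eq:J}, \eqref{eq:Lax} and \eqref{eq:dress},
\be
\partial_TG_T=\frac i2\Bigl[\frac{\chi\,\cL(\zeta,T)-J}{\zeta}-\zeta J^\dag\Bigr]G_T.
\ee
The generator is analytic in the disk and continuous on its closure, and at $\zeta=0$ it equals $y\tau^3$. Hence $G_T$ is a bounded analytic matrix times $\Lambda$, and $G_T\in H^2$. Since $\det G_T=1$, also $G_T^{-1}\in H^2$. At the origin
\be\label{eq:c}
G_T|_{\zeta=0}=\diag(c_T,c_T^{-1}),\qquad c_T=d(0)\,e^{\int_0^Ty}>0.
\ee
Using $d(0)^2=r_+(0)=1/r_-(0)$ and integrating \eqref{eq:BN}, we get
\be\label{eq:PQ}
P(T)=P_\infty\,c_T^{-2},\qquad Q(T)=Q_\infty\,c_T^{2}.
\ee

Equation~\eqref{eq:G} writes the explicit matrix $\Lambda e^{iT\cH_\infty}$ as a unitary factor $R^\dag$ times an analytic factor $G_T$. It is a loop-group version of Symes' solution of the Toda lattice.\cite{Sy,PS}

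\subsection{Long-time behavior}

We now show that $c_T\to1$ and that $R(T)$ approaches $e^{-iT\cH_\infty}\Omega$ for a fixed unitary symbol $\Omega$. We construct $\Omega$ by a triangular factorization followed by a scalar one, an idea taken from the method of Deift and Zhou.\cite{DZ}

\subsubsection{The wave operator}

We have $\cE^2=N_\infty^2+(h^2-N_0^2)\cos^2\theta$, so $\partial_\theta\cE\neq0$ for $\theta\notin\frac\pi2\mathbb Z$. For such $\theta$ choose the sign in $\lambda=\pm\cE$ so that $\partial_\theta\lambda>0$. Let $\psi$ be a unit vector with $\cH_\infty\psi=-\lambda\psi$. Its two components have equal modulus, and $|d|^4=\mu_-/\mu_+$ on the circle. Thus
\be
\|\Lambda\psi\|^2=\tfrac12\bigl(|d|^2+|d|^{-2}\bigr)\ge1
\ee
is an even, $\pi$-periodic function of $\theta$.

Set $\mathcal K=\cH_\infty$ if $h<\gamma$ and $\mathcal K=\tau^1$ if $h\ge\gamma$. In both cases $\mathcal K$ commutes with $\cH_\infty$, and $\mathcal K\psi=\kappa\psi$ with $\kappa$ real, odd in $\theta$ and bounded away from zero. In the first case $\kappa=-\lambda$, which is $\pi$-periodic. In the second case $\kappa=\mathrm{sgn}\sin\theta$.

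The function $\kappa^{-1}\log\|\Lambda\psi\|$ is square integrable and has zero mean. There is therefore a unique $\varphi\in H^2$ with
\be
\mathrm{Re}\,\varphi=\kappa^{-1}\log\|\Lambda\psi\|\quad\text{on the circle},\qquad\varphi(0)=0.
\ee
For $h<\gamma$ it is even in $\zeta$, so it vanishes to second order at the origin. In both cases $\varphi\mathcal K$ belongs to $H^2$ and vanishes at $\zeta=0$. Define
\be
D=e^{\varphi\mathcal K},\qquad D(0)=\mathrm I,\qquad\det D=1.
\ee
On the circle $\|D\|=|e^{\kappa\varphi}|=\|\Lambda\psi\|$, which is square integrable. Inside the disk $\log\|D\|\le\|\varphi\mathcal K\|$, which is uniformly integrable on concentric circles. The entries of $D$ are thus in the Smirnov class. A function of that class with square-integrable boundary values is in $H^2$,\cite{Du} so $D\in H^2$.

The vectors $\Lambda\psi$ and $e^{\kappa\varphi}\psi$ have the same norm. Let $\Omega(\theta)$ be the unique element of $SU(2)$ with
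\be\label{eq:Omega}
\Omega\Lambda\psi=e^{\kappa\varphi}\psi.
\ee
It is continuous for $\theta\notin\frac\pi2\mathbb Z$, because $\mathrm{Re}\,\varphi$, and hence $\varphi$, is smooth there. The matrix $\Omega\Lambda$ is triangular in the eigenbasis of $\cH_\infty$ and has unit determinant. With $\Pi=\psi\psi^\dag$ this means $\Omega\Lambda=D+E$, where $E=\Pi\,\Omega\Lambda\,(\mathrm I-\Pi)$ is square integrable. Consequently
\be\label{eq:tri}
e^{-iT\cH_\infty}\Omega\Lambda\,e^{iT\cH_\infty}=D+e^{2iT\lambda}E.
\ee

\subsubsection{Convergence}

By \eqref{eq:G} and \eqref{eq:tri}, the $SU(2)$ matrix $W_T=e^{-iT\cH_\infty}\Omega R(T)^\dag$ equals $(D+e^{2iT\lambda}E)\,G_T^{-1}$. Split $e^{2iT\lambda}E=E_T^++E_T^-$, where $E_T^+$ contains the strictly positive powers of $\zeta$.

Since $\partial_\theta\lambda>0$, the part $E_T^-$ tends to zero in $L^2$ (Appendix~\ref{a:osc}). On the circle $\|G_T^{-1}\|=\|\Lambda\|$ does not depend on $T$, so the mean of $E_T^-G_T^{-1}$ tends to zero. The remainder $(D+E_T^+)G_T^{-1}$ is a product of two $H^2$ matrices. Its mean is its value at the origin, which by \eqref{eq:c} is $\diag(c_T^{-1},c_T)$. Hence the mean of $\tr W_T$ is $c_T+c_T^{-1}+o(1)$.

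For $W\in SU(2)$ one has $\|W-\mathrm I\|_F^2=4-2\tr W$. We conclude that
\be\label{eq:scatter}
\int_{-\pi}^\pi\frac{\mathrm d\theta}{2\pi}\,\bigl\|R(T)-e^{-iT\cH_\infty}\Omega\bigr\|_F^2+2\bigl(c_T+c_T^{-1}-2\bigr)\xrightarrow{T\to\infty}0.
\ee
Both terms are nonnegative, so each tends to zero. From the second we get $c_T\to1$, and \eqref{eq:PQ} then proves \eqref{eq:R2}. From the first we get
\be\label{eq:sudden}
\Gamma^\MF(T)-e^{-iT\cH_\infty}\tilde\Gamma e^{iT\cH_\infty}\to0\quad\text{in }L^2,\qquad\tilde\Gamma=\sin\theta\;\Omega\tau^2\Omega^\dag.
\ee
This is the equivalence with a sudden quench that Ref.~[\onlinecite{FCo}] obtained from a relaxation hypothesis.

\subsubsection{The second plateau}

The eigenvalues of $\tilde\Gamma$ are $\pm\Sigma_0$. Let $\tilde\Gamma_{\rm d}$ be its diagonal part in the eigenbasis of $\cH_\infty$. The off-diagonal part dephases, so $\Gamma^\MF(T)\to\tilde\Gamma_{\rm d}$ entry by entry in real space. For $h\ge\gamma$ we have $\tilde\Gamma_{\rm d}\propto\tau^1$, which is invariant under shifts by one site. For $h<\gamma$ that symmetry stays broken, since $N_\infty>0$.

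The eigenvalues of $\tilde\Gamma_{\rm d}$ are $\pm\sin\theta\braket{\tau^2}$, with the expectation value taken in $\Omega^\dag\psi$. By \eqref{eq:Omega} this vector is parallel to $\Lambda\psi$. By \eqref{eq:dress} it is an eigenvector of \eqref{eq:L0}, so it is proportional to $(\sqrt{h-\nu},\pm\sqrt{h+\nu})$. Using $(2\,\mathrm{Im}\sqrt z)^2=2|z|-2\,\mathrm{Re}\,z$ with $z=(h-\nu^*)(h+\nu)$, and then $\mu_+^2+\mu_-^2=2h^2+2|\nu|^2$, we find
\be
\braket{\tau^2}^2=\frac{2\mu_+\mu_--2h^2+2|\nu|^2}{(\mu_++\mu_-)^2}=1-\frac{4h^2}{(\mu_++\mu_-)^2}.
\ee
The eigenvalues of $\tilde\Gamma_{\rm d}$ are therefore $\pm\Sigma_\infty$, with $\Sigma_\infty$ given by \eqref{eq:Sinf}. For $0<|q|<\frac\pi2$ the number $\nu$ is not real, so $\mu_++\mu_->2h$ and $0<\Sigma_\infty<\Sigma_0$.

\medskip\noindent\textbf{Remark.}
Refs.~[\onlinecite{BF}] and [\onlinecite{FCo}] asked what constrains the late-time state when shift invariance is restored. The shift-invariant charges of $H_0$ vanish initially, so they alone would give an entropy $\log2$ per site. Within the pre-relaxation limit the constraint is the conservation of $\det\cL(\zeta,T)=\nu^2-h^2$. Its Taylor coefficients are shift invariant but \emph{quadratic} in the expectation values of the charges. They can therefore carry information from the staggered charges to the uniform ones.

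\subsection{The entanglement entropies}\label{ss:S}

Appendix~\ref{a:toe} proves the following form of the asymptotic formula of Ref.~[\onlinecite{FC08}]. Let $\cH=e_q(\Pi_+-\Pi_-)$, with $\Pi_\pm$ complementary orthogonal projectors, and let $\mathcal G$ be a Hermitian symbol with $\|\mathcal G\|\le1$. Assume that, outside a finite set, $e_q$ is smooth and $\Pi_\pm$, $\mathcal G$ are continuous. Put $\Gamma=e^{-iu\cH}\mathcal Ge^{iu\cH}$ and $\mathcal G_{\rm d}=\sum_\pm\Pi_\pm\mathcal G\Pi_\pm$. If $\ell\to\infty$ and $u/\ell\to x\in[0,\infty)$, then
\be\label{eq:toe}
\frac1{2\ell}\Tr\sH(\Gamma_\ell)\to\frac14\dq\bigl[(1-m_q)\tr\sH(\mathcal G)+m_q\tr\sH(\mathcal G_{\rm d})\bigr],\qquad m_q=\min(2|e'_q|x,1).
\ee
The traces on the right are over $4\times4$ symbols. The formula also holds for $x=\infty$, with $m_q=1$, if $e'_q\neq0$ outside a finite set. It is unaffected by changes of $\Gamma_\ell$ of Frobenius norm $o(\sqrt\ell)$, and in particular by changes of the symbol that vanish in $L^2$.

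We apply this to \eqref{eq:Sgauss}. It suffices to prove \eqref{eq:main} along subsequences on which $T$, $t/\ell$ and $T/\ell$ converge in $[0,\infty]$. There are three cases.

\begin{enumerate}[(i)]
\item $T\to0$. We may replace $R$ by $\mathrm I$ and use \eqref{eq:toe} with $\cH=\cH_0$, $\mathcal G=\Gamma_0$ and $u=t$. The eigenvalues of $\Gamma_0$ are $\pm1$ and those of $\overline{\Gamma_0}$ are $\pm\Sigma_0$. This gives the first integral in \eqref{eq:main}, and the second tends to zero.

\item $T\to T_*\in(0,\infty)$. Now $t$ is at least of order $\Delta^{-1}$. The last term of \eqref{eq:split}, restricted to the block, has Frobenius norm at most $C\ell(1+T)t^{-1/3}\to0$. We use \eqref{eq:toe} with $u=0$ and $\mathcal G=\Gamma^\MF(T_*)$, whose eigenvalues are $\pm\Sigma_0$. Both sides of \eqref{eq:main} tend to $\dq\sH(\Sigma_0)$.

\item $T\to\infty$. The last term of \eqref{eq:split} is negligible for the same reason. By \eqref{eq:sudden} we may use \eqref{eq:toe} with $\cH=\cH_\infty$, $\mathcal G=\tilde\Gamma$ and $u=T$. Since $t/\ell\to\infty$, the result is \eqref{eq:main}.
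\end{enumerate}
For $h=0$ the matrix $\Gamma^\MF$ is constant and $\Sigma_\infty=\Sigma_0$, so the argument of (ii) also covers $T\to\infty$. This proves \eqref{eq:main} for all $h\neq N_0$.

\subsection{The case $\gamma=h=3/4$}

The quench analyzed in detail in Ref.~[\onlinecite{FCo}] has $\gamma=h=\frac34$, and so lies exactly at the transition. Equation~\eqref{eq:R2} gives the magnetization per site
\be
\frac{M(\infty)}{2}=\frac{3(\sqrt{33}-7)}{56}\approx-0.0672556,
\ee
which agrees with all the digits of the numerical estimate reported there. At $h=\gamma$, Eq.~\eqref{eq:Sinf} has a square-root singularity, $\Sigma_\infty\simeq\sqrt{\cos q}$ as $q\to\pm\frac\pi2$. These are the momenta at which that reference observed slower convergence.

\section{Persistent oscillations}\label{s:osc}

\subsection{The exceptional field}

For the N\'eel quench with $U=0$ and $h=N_0$ we have $Q(0)=0$, so $B=N$ at all times. By \eqref{eq:HN}, each $\vec n$ rotates about the fixed axis $(\cos\theta,-\sin\theta,0)$. The rotation angle $\vartheta=2\int_0^TN$ is the same for all momenta. Thus $n_3=\sin\vartheta\sin\theta\cos\theta$, and
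\be
y=\sin\vartheta\dq\sin^2\theta\cos^2\theta=\frac{\gamma\sin\vartheta}{2(1+\gamma)^2}.
\ee
Equation~\eqref{eq:BN} becomes $\dot N=-y\dot\vartheta$, which integrates to $\dot\vartheta=2N=\gamma(1+2\gamma+\cos\vartheta)/(1+\gamma)^2$. A second integration gives
\be\label{eq:periodic}
B(T)=N(T)=\frac{\gamma N_0}{\gamma+\sin^2\bigl(N_0^{3/2}T\bigr)}.
\ee
The whole symbol $\Gamma^\MF$ is periodic in $T$. Any sequence $T\to\infty$ therefore has a subsequence along which $\Gamma^\MF$ converges uniformly, and the argument of case (ii) in Section~\ref{ss:S} applies. The entropies per site stay on the first plateau. This agrees with \eqref{eq:main}, because $\cE_q$ is constant at $h=N_0$, and it completes the proof of that formula.

\subsection{General quenches}

For other states and for $U\neq0$, Ref.~[\onlinecite{FCo}] found examples of persistent oscillations. It left open whether the scaling function then starts from the first plateau as $\Delta t/\ell\to0$. It does. For all $h$, $U$, $\beta$ and $\phi$, in the regime \eqref{eq:regime},
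\be\label{eq:first}
\frac{S_\ell^{(\alpha)}(t)}{\ell}\to\frac14\dq\tr\sH(\overline{\Gamma_0})\qquad\text{if }\ \frac t\ell\to\infty\ \text{ and }\ \frac{\Delta t}{\ell}\to0.
\ee
If $T\to0$, this is \eqref{eq:toe} with $\cH=\cH_0$ and $x=\infty$. If $T$ stays away from zero, we drop the last term of \eqref{eq:split} as before. The symbol $\Gamma^\MF$ has the same eigenvalues as $\overline{\Gamma_0}$, and $\|\partial_q\Gamma^\MF\|\le C(1+T)=o(\ell)$. The last paragraph of Appendix~\ref{a:toe} then gives \eqref{eq:first}.

\section{Conclusions}\label{s:concl}

We have derived the two-step growth of the entanglement entropies from the microscopic dynamics of a nonintegrable chain. The mean-field description holds for all the quenches \eqref{eq:H}, \eqref{eq:state}, up to a small multiple of the time $\Delta^{-1}\log\Delta^{-1}$. For the N\'eel quench in the XYZ chain with a field, the mean-field equations have a Lax matrix. It yields a proof of relaxation for $h\neq\gamma/(1+\gamma)$, the late-time state and the full scaling function. It also locates the restoration of shift invariance at $h=\gamma$.

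Two limitations should be noted. The closed formula is restricted to the N\'eel state with $U=0$. For the other quenches we prove \eqref{eq:R1} and \eqref{eq:first}, but not the second linear growth. In addition, \eqref{eq:regime} requires $\ell$ and $\Delta t$ to be smaller than $\log\Delta^{-1}$, whereas Ref.~[\onlinecite{FCo}] expects the mean field to hold up to a power of $\Delta^{-1}$. Reaching that range would require replacing the exponential in \eqref{eq:R1} by a stability estimate for the particular solution.

\appendix

\section{Operator estimates}\label{a:op}

\paragraph*{Proof of \eqref{eq:short}.}
For Hermitian operators $x_j$ and a real unit vector $f$, the Schur test gives
\be\label{eq:schur}
\Bigl\|\sum_jf_jx_j\Bigr\|^2=\frac12\Bigl\|\sum_{i,j}f_if_j\{x_i,x_j\}\Bigr\|\le\frac12\sup_i\sum_j\|\{x_i,x_j\}\|.
\ee
Odd operators with disjoint supports anticommute, so $\|w(f)\|\le C$. Next we use Duhamel's formula,
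\be\label{eq:Duh2}
(\Phi_u-\Phi_u^0)[\mathcal O]=\Delta\int_0^u\mathrm du'\;\Phi_{u-u'}\bigl[\,i[V,\Phi_{u'}^0[\mathcal O]]\,\bigr].
\ee
For $\mathcal O=a(f)$ the commutator is $w(e^{-A_0u'}f)$, which gives the bound $C\Delta u$.

For $\mathcal O=w(f)$ the commutator is $\sum_jf_jx_j$, with $x_j=i[V,\Phi^0_{u'}[w_j]]$. By the Leibniz rule, $x_j$ is a sum of a bounded number of products. Each product has at most three factors of the form $a(g)$ or $w(g)$, where $g$ is a column of $e^{-A_0u'}$ with index close to $j$. Hence $\|x_j\|\le C$.

Since $A_0$ is banded, the part of such a $g$ at distance larger than $r$ from $j$ has norm at most $Ce^{Cu'-r}$. So $x_j$ is within $Ce^{Cu'-r}$ of an odd operator supported within distance $r+C$ of $j$. Taking $r=|i-j|/3$ gives $\|\{x_i,x_j\}\|\le C\min(1,e^{Cu'-|i-j|/3})$. By \eqref{eq:schur} the integrand of \eqref{eq:Duh2} has norm at most $C(1+u')^{1/2}$, and \eqref{eq:short} follows.

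\paragraph*{Proof of \eqref{eq:poinc}.}
The proof uses the cancellation of the highest-degree terms in an anticommutator of cubic operators, which also underlies Erdahl's representability conditions.\cite{Er} Write $X=\sum_Ix_I\hat a_I$. Here $I$ runs over sets of one or three indices, the $x_I$ are real, and $\hat a_I$ is the corresponding Hermitian monomial, with $\hat a_I^2=1$.

Two such monomials commute if $|I\cap I'|$ is odd and anticommute otherwise. In particular $Y_j=\sum_{I\ni j}x_Ia_j\hat a_I$. Anticommuting pairs cancel in symmetric sums, so
\be
X^2=\sum_{|I\cap I'|\ \rm odd}x_Ix_{I'}\hat a_I\hat a_{I'},\qquad
\sum_jY_j^2=\sum_{|I\cap I'|\ \rm odd}|I\cap I'|\,x_Ix_{I'}\hat a_I\hat a_{I'}.
\ee
An odd overlap equals $1$ unless $I=I'$ has three elements. Therefore $\sum_jY_j^2-X^2=2\sum_{|I|=3}x_I^2\ge0$.

\section{Oscillatory integrals}\label{a:osc}

\paragraph*{Proof of \eqref{eq:vdC}.}
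The identity $(\varepsilon^2)'''=-4(\varepsilon^2)'$ reads $\varepsilon\varepsilon'''+3\varepsilon'\varepsilon''=-4\varepsilon\varepsilon'$. If $\varepsilon''=\varepsilon'''=0$ at some point, then $\varepsilon'=0$ there, and so $(\varepsilon^2)'=(\varepsilon^2)''=0$. This is impossible for $\gamma\neq1$. The Brillouin zone thus splits into finitely many intervals, on each of which $|\varepsilon^{(n)}|$ is bounded below for $n=2$ or $n=3$. On such an interval van der Corput's lemma\cite{St} bounds $\int\mathrm dq\,f\,e^{iqm\pm iu\varepsilon_q}$ by $C|u|^{-1/n}(\sup|f|+\int|f'|)$, uniformly in $m$. This gives \eqref{eq:vdC}.

\paragraph*{Nonstationary phase.}
Let $f\in L^2$, and let $\lambda$ be real and smooth outside a finite set. Denote by $\hat f_m(T)$ the Fourier coefficients of $fe^{iT\lambda}$. As $T\to\infty$,
\be\label{eq:ns}
\sum_{m\le0}|\hat f_m(T)|^2\to0\quad\text{if }\lambda'>0,\qquad
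\sum_{|m|\le o(T)}|\hat f_m(T)|^2\to0\quad\text{if }\lambda'\neq0,
\ee
where the conditions on $\lambda'$ are required outside the finite set. By Bessel's inequality and density, it suffices to take $f$ smooth and supported away from that set. For the values of $m$ considered, one integration by parts then gives $\hat f_m(T)=O\bigl(1/(T+|m|)\bigr)$. Both sums are therefore $O(1/T)$.

\section{Asymptotics of the Toeplitz traces}\label{a:toe}

We prove \eqref{eq:toe}. By the Weierstrass theorem we may replace $\sH$ by a power $x^n$ with $n\ge1$. For $2\ell\times2\ell$ matrices of norm at most one,
\be
|\Tr\Gamma_\ell^n-\Tr\hat\Gamma_\ell^n|\le n\sqrt{2\ell}\,\|\Gamma_\ell-\hat\Gamma_\ell\|_F.
\ee
For any symbol, $\|\mathcal A_\ell\|_F^2\le\ell\dq\|\mathcal A(q)\|_F^2$. Together these give the stability statement. For $x=\infty$, the second limit in \eqref{eq:ns} shows that $\|(\Gamma-\mathcal G_{\rm d})_\ell\|_F=o(\sqrt\ell)$. This case thus reduces to $u=0$ with the symbol $\mathcal G_{\rm d}$.

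Let $x<\infty$. To a step function $\eta:\mathbb R\to\mathbb C^4$ of compact support we associate the wave packet
\be
(\mathcal W_q\eta)_j=\sqrt{2/\ell}\;e^{iqj}\,\eta_{[j]}(j/\ell).
\ee
As $\ell\to\infty$, scalar products of wave packets converge to those of $L^2(\mathbb R)$. Let $\mathbf 1$ be the indicator function of $(0,1]$. The projector on the block acts on wave packets as multiplication of $\eta$ by $\mathbf 1$. If $b$ runs over an orthonormal basis of $\mathbb C^4$, then
\be\label{eq:res}
\frac2\ell\Tr\Gamma_\ell^n=\dq\sum_b\bigl\langle\mathcal W_q(\mathbf 1b),\,\Gamma_\ell^n\,\mathcal W_q(\mathbf 1b)\bigr\rangle.
\ee
The integrand is bounded, so it is enough to find its limit at fixed $q$ outside the exceptional set.

The weight of $\mathcal W_q\eta$ at momenta $|q'-q|>L/\ell$ is $O(1/L)$, uniformly in $\ell$. This has two consequences, both up to errors that vanish in norm. First, a bounded symbol that is continuous at $q$ acts as its value at $q$. Second, $e^{\mp iue}$ acts as the phase $e^{\mp iue_q}$ times a translation of $\eta$ by $\pm xe'_q$. This is because $ue_{q'}=ue_q+\ell xe'_q(q'-q)+o(1)$ for $|q'-q|\le L/\ell$.

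Hence $\Gamma$ acts on $\eta$ as $e^{-iu\cH(q)}\,\mathsf S\,\mathcal G(q)\,\mathsf S^\dag\,e^{iu\cH(q)}$, where $\mathsf S$ translates the components $\Pi_\pm(q)\eta$ by $\pm xe'_q$. The constant matrices $e^{\pm iu\cH(q)}$ commute with $\mathbf 1$ and drop out of the sum over $b$. The operator $\mathsf S^\dag\mathbf 1\mathsf S$ is multiplication by the projector $p(\xi)=\sum_\pm\mathbf 1(\xi\pm xe'_q)\Pi_\pm$. The integrand of \eqref{eq:res} therefore tends to
\be
\int\mathrm d\xi\;\tr\bigl[p(\xi)\,\mathcal G(q)\,p(\xi)\bigr]^n=(1-m_q)\tr\mathcal G^n+m_q\tr\mathcal G_{\rm d}^n.
\ee
Indeed $p=\mathrm I$ on a set of length $1-m_q$, $p$ equals each of $\Pi_\pm$ on a set of length $m_q$, and $p=0$ elsewhere. This proves \eqref{eq:toe}.

Finally, let $\Gamma$ be an $\ell$-dependent Hermitian symbol with $\|\Gamma\|\le1$ and $\sup_q\|\partial_q\Gamma\|=o(\ell)$. It varies by $o(1)$ over $|q'-q|\le L/\ell$, so it too acts on wave packets as its value at $q$. Then \eqref{eq:res} gives $\frac1{2\ell}\Tr\sH(\Gamma_\ell)=\frac14\dq\tr\sH(\Gamma(q))+o(1)$.

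\end{document}
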